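\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\theoremstyle{plain}\newtheorem{defi}{Definition}[section]
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\theoremstyle{definition}\newtheorem{exa}[defi]{Example}
\newtheorem{rem}[defi]{Remark}

\DeclareMathOperator{\cov}{Cov}
\newcommand{\ind}{\mathds{1}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{The Critical Tail in the Central Limit Theorem for U-Statistics of Strongly Mixing Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The central limit theorem of Dehling and Wendler \cite{dw} for U-statistics of strongly mixing data requires a $\mathcal P$-Lipschitz-continuous kernel with $2+\delta$ moments and, in addition, a finite moment of the observations themselves. We determine how heavy the tails of the observations may really be. Let $\alpha(n)=O(e^{-a(n)})$ for a regularly varying function $a$, with at least Ibragimov's rate of decay, and let $A(n)=\int_0^{\log_2n}a(2^u)\,du$. The CLT holds if $P[\log|X_1|>A(n)]=O(n^{-\tau})$ for some $\tau>\frac{2+\delta}{2+2\delta}$, and it can fail for every $\tau<\frac{2+\delta}{2+2\delta}$.

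For polynomial mixing rates, this replaces $E|X_1|^\gamma<\infty$ by $E\exp(c\sqrt{\log^+|X_1|})<\infty$, with an explicit critical value of $c$. For exponential and stretched exponential rates we obtain a necessary and sufficient tail condition. We also prove the consistency of the circular block bootstrap above the critical exponent.
\end{abstract}

\section{CLT for U-Statistics}

Many estimators, such as the sample variance and Gini's mean difference, are averages over pairs of observations. Throughout, $(X_i)_{i\in\mathbb Z}$ is a stationary sequence of real random variables with marginal distribution $F$. We write $\mu_k$ for the distribution of $(X_0,X_k)$, $k\ge0$, and $\mu_\infty=F\times F$.

\begin{defi}
The U-statistic of a symmetric measurable kernel $h:\R^2\to\R$ is
\[
U_n(h)=\frac{2}{n(n-1)}\sum_{1\le i<j\le n}h(X_i,X_j).
\]
\end{defi}

Let $\theta=\int h\,d\mu_\infty$, $h_1(x)=\int h(x,y)\,dF(y)-\theta$ and $h_2(x,y)=h(x,y)-h_1(x)-h_1(y)-\theta$. Hoeffding's decomposition \cite{hoef} reads
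\[
U_n(h)=\theta+\frac2n\sum_{i=1}^nh_1(X_i)+U_n(h_2).
\]
We will assume that for some $\delta>0$
\begin{equation}\label{mom}
\sup_{1\le k\le\infty}\int|h|^{2+\delta}\,d\mu_k<\infty,
\end{equation}
and we ask whether
\begin{equation}\label{clt}
\sqrt n\,(U_n(h)-\theta)\xrightarrow{\mathcal D}N(0,4\sigma_\infty^2),\qquad
\sigma_\infty^2=\sum_{k\in\mathbb Z}\cov[h_1(X_0),h_1(X_k)].
\end{equation}
For absolutely regular sequences, Yoshihara \cite{yosh} derived \eqref{clt} from \eqref{mom} and a polynomial mixing rate, with no condition on the continuity of $h$ or on the tails of $F$. Recent results in that setting are due to Giraudo \cite{gir}. We consider a weaker form of mixing.

\begin{defi}
The sequence is strongly mixing if
\[
\alpha(n)=\sup\big\{|P(B\cap B')-P(B)P(B')|:\ B\in\sigma(X_i,i\le0),\ B'\in\sigma(X_i,i\ge n)\big\}\to0.
\]
\end{defi}

\begin{defi}[Dehling, Wendler \cite{dw}]\label{plip}
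The kernel $h$ is $\mathcal P$-Lipschitz-continuous if, for some $L>0$,
\[
E\big[|h(X,Y)-h(X',Y)|\ind_{\{|X-X'|\le\epsilon\}}\big]\le L\epsilon
\]
whenever $\epsilon>0$ and each of the pairs $(X,Y)$, $(X',Y)$ has one of the distributions $\mu_k$, $0\le k\le\infty$.
\end{defi}

Dehling and Wendler \cite[Theorem 1.8]{dw} proved \eqref{clt} for such kernels under \eqref{mom} (including $k=0$) and
\[
E|X_1|^\gamma<\infty\ \text{ for a }\gamma>0,\qquad
\alpha(n)=O(n^{-\rho})\ \text{ for a }\rho>\frac{3\gamma\delta+\delta+5\gamma+2}{2\gamma\delta}.
\]
The moment of $X_1$ enters through Bradley's coupling \cite{brad}, and the required mixing exponent tends to infinity as $\gamma\to0$. Their method was carried over to the variation condition by Wendler \cite{wen} and used for multiplier bootstraps by B\"ucher and Kojadinovic \cite{bk}. Beutner and Z\"ahle \cite{bz} obtained better mixing rates for kernels that admit an integration by parts, by means of weighted empirical processes.

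Neither $\theta$ nor $\sigma_\infty^2$ involves a moment of $X_1$, so one may ask whether a tail condition is needed at all. We show that it is, and we locate the critical tail as a function of the mixing rate.

\begin{defi}\label{rate}
A rate function is a function $a:[1,\infty)\to[1,\infty)$, regularly varying with an index $b\ge0$, such that $a(x)-\rho\log x$ is nondecreasing for some $\rho>1+\frac2\delta$. We set
\[
A(x)=\int_0^{\log_2x}a(2^u)\,du,\qquad \kappa=\frac{2+\delta}{2+2\delta}.
\]
\end{defi}

The inequality $\rho>1+\frac2\delta$ is Ibragimov's condition \cite{ibra} for the CLT of the linear part. If $\alpha(n)=e^{-a(n)}$, one should think of $e^{A(2^j)}$ as the reciprocal of the product $\alpha(1)\alpha(2)\alpha(4)\cdots\alpha(2^j)$.

\begin{thm}\label{main}
Let $a$ be a rate function, let $\alpha(n)=O(e^{-a(n)})$, and let $h$ be a $\mathcal P$-Lipschitz-continuous kernel satisfying \eqref{mom}. Assume one of the following:
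\begin{itemize}
\item[(i)] $P[\log|X_1|>A(n)]=O(n^{-\tau})$ for some $\tau>\kappa$;
\item[(ii)] $b>0$ and $P[\log|X_1|>A(n)]=o(n^{-\kappa})$.
\end{itemize}
Then $\sqrt n\,E|U_n(h_2)|\to0$ and \eqref{clt} holds.
\end{thm}

The exponent $\kappa$ is sharp for every rate function, and condition (ii) cannot be weakened at all.

\begin{thm}\label{sharp}
Let $\delta>0$ and let $a$ be a rate function. Assume one of the following:
\begin{itemize}
\item[(i)] $\psi(n)=n^{-\tau}$ for some $\tau\in(0,\kappa)$;
\item[(ii)] $b>0$, $\psi$ is nonincreasing and $\limsup_{n}n^\kappa\psi(n)>0$.
\end{itemize}
Then there are a stationary sequence with $\alpha(n)=O(e^{-a(n)})$ and $P[\log|X_1|>A(n)]=O(\psi(n))$, and a $\mathcal P$-Lipschitz-continuous kernel satisfying \eqref{mom}, also for $k=0$, such that $\sigma^2_\infty>0$ and \eqref{clt} fails.
\end{thm}

\begin{exa}[Polynomial rates]
Let $\alpha(n)=O(n^{-\rho})$ with $\rho>1+\frac2\delta$. For $a(x)=1+\rho\log x$ we have $A(x)\sim\frac{\rho}{2\log2}\log^2x$. So the CLT holds if
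\[
E\exp\Big(c\sqrt{\log^+|X_1|}\Big)<\infty\quad\text{for some}\quad c>c^\ast=\frac{2+\delta}{1+\delta}\sqrt{\frac{\log2}{2\rho}},
\]
and no $c<c^\ast$ is sufficient. This contains the strong mixing part of \cite[Theorem 1.8]{dw} and allows observations without any moment of positive order.
\end{exa}

\begin{exa}[Exponential rates]
Let $\alpha(n)=O(\exp(-cn^b))$ with $b,c>0$. Here $A(x)$ is of order $x^b$. A nonincreasing bound on $P[|X_1|>x]$ guarantees the CLT if and only if it is $o((\log x)^{-\kappa/b})$.
\end{exa}

In Definition \ref{plip}, as stated in \cite{dw}, the perturbed variable is the earlier of the two observations, and the kernels of Theorem \ref{sharp} make use of this asymmetry. If the condition is also imposed on the time-reversed sequence, Theorem \ref{main} of course still applies. For geometric rates the critical exponent is then halved, and it is attained by kernels that are Lipschitz-continuous in the ordinary sense.

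\begin{thm}\label{two}
Let $c,\delta>0$.
\begin{itemize}
\item[(i)] Let $\alpha(n)=O(e^{-cn})$, and let $h$ satisfy \eqref{mom} and be $\mathcal P$-Lipschitz-continuous for both $(X_i)$ and $(X_{-i})$. If $P[\log|X_1|>n]=o(n^{-\kappa/2})$, then \eqref{clt} holds.
\item[(ii)] Let $\psi$ be nonincreasing with $\limsup_n n^{\kappa/2}\psi(n)>0$. There are a stationary sequence with $\alpha(n)\le e^{-cn}$ and $P[\log|X_1|>n]=O(\psi(n))$, and a Lipschitz-continuous kernel satisfying \eqref{mom}, such that \eqref{clt} fails.
\end{itemize}
\end{thm}

\begin{rem}
Two questions are left open. For $b=0$ we do not decide the borderline case $\tau=\kappa$. For the smaller class of kernels in Theorem \ref{two}, we determine the critical tail only under geometric mixing.
\end{rem}

\section{Block Bootstrap for U-Statistics}

The circular block bootstrap of Politis and Romano \cite{pr} arranges $X_1,\dots,X_n$ on a circle and draws $\lfloor n/l\rfloor$ arcs of length $l=l_n$, independently and uniformly. Their concatenation is a sample $X_1^\star,\dots,X^\star_{n'}$ of size $n'=l\lfloor n/l\rfloor$. Let $U_n^\star(h)$ be its U-statistic, and let $P^\star$ and $E^\star$ denote probability and expectation given the data. Dehling and Wendler \cite[Theorem 2.1]{dw} proved consistency under the assumptions of their CLT and $l=O(n^{1-\epsilon})$. For the distribution function, our tail condition suffices.

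\begin{thm}\label{boot}
Let the assumptions of Theorem \ref{main} hold with condition (i), and let $E|h(X_1,X_1)|<\infty$ and $\sigma_\infty^2>0$. If $l\to\infty$ and $l=o(n)$, then
\[
\sup_{x\in\R}\Big|P^\star\big[\sqrt{n'}\,(U_n^\star(h)-E^\star U_n^\star(h))\le x\big]-P\big[\sqrt n\,(U_n(h)-\theta)\le x\big]\Big|\xrightarrow{\mathcal P}0.
\]
\end{thm}

\section{Auxiliary Results}

In Sections \ref{s31} and \ref{s32}, $a$ is a rate function and $\alpha(n)=O(e^{-a(n)})$. We write $q=2+\delta$, so that $\kappa(1-\frac1q)=\frac12$. A number $r\in(2,q]$ is called \emph{admissible} if $\rho(1-\frac2r)>1$. Both $q$ and all slightly smaller numbers are admissible.

With the bootstrap in mind, we allow deterministic weights $w_i\in[-1,1]$ and write $S_I(f)=\sum_{i\in I}w_if(X_i)$. Constants $C$ may change from line to line and never depend on the weights.

By Karamata's theorem \cite[Section 1.5]{bgt}, $A(x)\sim a(x)/(b\log2)$ if $b>0$, while $A$ is slowly varying and $a(x)=o(A(x))$ if $b=0$. We also have $a(x)\ge\log x$ and, as $a$ is nondecreasing, $A(x^t)\ge tA(x)$ for $t\ge1$.

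\subsection{Covariance and Maximal Inequalities}\label{s31}

\begin{lem}[Dehling, Philipp \cite{dp}]\label{cov}
Let $\xi,\zeta$ be random elements of a separable Hilbert space whose $\sigma$-fields have strong mixing coefficient $\alpha$. If $r,s\in(1,\infty]$ and $\frac1r+\frac1s<1$, then
\[
|E\langle\xi,\zeta\rangle-\langle E\xi,E\zeta\rangle|\le15\,\alpha^{1-\frac1r-\frac1s}\|\xi\|_r\|\zeta\|_s.
\]
\end{lem}

Hence, for admissible $r$ and centered $f$ with values in $\R$ or in a Hilbert space,
\begin{equation}\label{var}
E|S_I(f)|^2\le C|I|\,\|f\|_{L^r(F)}^2.
\end{equation}

Polynomial mixing gives only polynomial tail bounds for a single sum, so a union bound cannot handle the families of functions that we need. The next lemma replaces it. Its proof shows that each doubling of the number of separated blocks on which a sum is large reduces the number of functions concerned by roughly one mixing coefficient. This is the source of the product $\alpha(1)\alpha(2)\alpha(4)\cdots$.

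\begin{lem}\label{max}
Let $b=0$, let $r$ be admissible and let $\epsilon,\eta,D>0$. There is a constant $C$ with the following property. Let $K\ge2$, $1\le G\le K^{1-\eta}$ and $a(K)\le DA(G)$. Let $\mathcal F$ be a family of at most $K^De^{A(G)}$ centered functions with $\|f\|_{L^r(F)}\le1$ and $|f|\le(K/G)^{1/(2r-2)}$. Then, for every interval $I$ of at most $K$ integers,
\[
E\max_{f\in\mathcal F}|S_I(f)|\le CK^{\frac12}G^{\frac12+\epsilon}.
\]
\end{lem}

\subsection{Estimates for the Degenerate Part}\label{s32}

Let $K\ge1$ be an integer, and let $I,J$ be intervals of at most $K$ integers with $K\le j-i\le4K$ for all $i\in I$, $j\in J$. For a kernel $g$, not necessarily symmetric, put
\begin{gather*}
g^\circ(x,y)=g(x,y)-\int g(x,\cdot)\,dF-\int g(\cdot,y)\,dF+\int g\,d\mu_\infty,\\
T(g)=\sum_{i\in I}\sum_{j\in J}w_iw_j\,g^\circ(X_i,X_j).
\end{gather*}
Thus $h^\circ=h_2$. Norms $\|g\|_r$ of kernels refer to the probability measure
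\[
\nu_K=\frac12\mu_\infty+\frac1{2(3K+1)}\sum_{k=K}^{4K}\mu_k.
\]
A \emph{step kernel} with cells $V_1,\dots,V_N$ has the form $g(x,y)=\sum_{c=1}^N\ind_{V_c}(x)f_c(y)$, where the $V_c$ are disjoint Borel sets.

\begin{lem}\label{step}
Every kernel satisfies
\begin{equation}\label{T1}
E|T(g)|\le CK^2\|g\|_1.
\end{equation}
A step kernel with $N$ cells satisfies
\begin{equation}\label{T2}
E|T(g)|\le C\|g\|_q\min\Big\{KN,\ K+K^3\sqrt{N\alpha(K)}\Big\}.
\end{equation}
Suppose moreover that $b=0$, that $r,\epsilon,\eta,D,K,G$ are as in Lemma \ref{max}, that $N\le K^De^{A(G)}$, and that the union of the cells has $F$-measure at most $p$, where $p>0$. Then
\begin{equation}\label{T3}
E|T(g)|\le C\|g\|_r\Big(K^{\frac32}G^{\frac12+\epsilon}p^{1-\frac1r}+K^{1+\frac1{2r-2}}\Big).
\end{equation}
\end{lem}

The continuity of the kernel is used only in the following approximation.

\begin{lem}\label{approx}
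Let $h$ be $\mathcal P$-Lipschitz-continuous and satisfy \eqref{mom}. Let $V$ be the disjoint union of Borel sets $V_1,\dots,V_N$ of diameter at most $\epsilon$, and put $h_V(x,y)=\ind_V(x)h(x,y)$. There is a step kernel $g$ with these cells such that $\|g\|_q\le C$ and
\[
\|h_V-g\|_1\le C\min\Big\{K^2\epsilon,\ \epsilon+(N\alpha(K))^{1-\frac1q}\Big\}.
\]
\end{lem}

\begin{lem}\label{deg}
Under the assumptions of Theorem \ref{main}, uniformly in the weights,
\[
E\Big|\sum_{1\le i<j\le n}w_iw_jh_2(X_i,X_j)\Big|=
\begin{cases}O(n^{3/2}\log^{-3}n)&\text{in case (i)},\\ o(n^{3/2})&\text{in case (ii)}.\end{cases}
\]
\end{lem}

\subsection{Maximal Correlation}

The strong mixing coefficient of two $\sigma$-fields is bounded by their maximal correlation. By the theorem of Cs\'aki and Fischer, the maximal correlation of a countable family of independent pairs of $\sigma$-fields is the supremum of the individual ones (see \cite{bra2}). This is a familiar device for constructing strongly mixing sequences. We also need its counterpart for Poisson processes.

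\begin{lem}\label{poi}
Let $\Pi$ be a Poisson process with $\sigma$-finite intensity $\Lambda$. Let $\Pi_-$ and $\Pi_+$ be its images under measurable maps $t_-$ and $t_+$, where points mapped to a cemetery state $\partial$ are deleted, and suppose that their intensities $\Lambda_\pm$ are $\sigma$-finite. If
\[
\Big|\int(f\circ t_-)(g\circ t_+)\,d\Lambda\Big|\le\lambda\|f\|_{L^2(\Lambda_-)}\|g\|_{L^2(\Lambda_+)}
\]
for all $f,g$ vanishing at $\partial$, then the maximal correlation of $\Pi_-$ and $\Pi_+$ is at most $\lambda$.
\end{lem}

\section{Proofs}

We begin with the lemmas, then treat the CLT and the counterexamples, and finish with the bootstrap.

\subsection{Auxiliary Results}

\begin{proof}[Proof of Lemma \ref{max}]
We may assume that $K$ is large, and it suffices to obtain the exponent $\frac12+6\epsilon$ for small $\epsilon$. Let $H=K/G\ge K^\eta$ and $\omega=\frac12-\frac1{2r-2}$, so that $|f|\le M:=H^{1/2-\omega}$. Admissibility means $(1+\rho)\omega>1$. Choose $c>0$ with $(3+\rho)c\le(1+\rho)\omega-1$, let $7\epsilon<c\eta$, and put
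\[
m=\lceil G^\epsilon\rceil,\qquad L_0=\lceil H^{\omega-c}\rceil,\qquad L_t=L_0m^t,\qquad \pi=H^{\omega-1-c}.
\]
Then
\begin{equation}\label{par}
ML_0\le2H^{\frac12-c},\quad M\pi=H^{-\frac12-c},\quad L_0^{-\rho}\le\pi H^{-2c},\quad \max\{m^7,K^{2\epsilon}\}\le H^c.
\end{equation}
Let $s$ be the smallest integer with $L_s\ge K$. Then $m^s\le L_s\le mK\le K^2$. Since $\log K\le a(K)\le DA(G)$ and $A$ is slowly varying, $G\to\infty$ as $K\to\infty$, and $a(K)$, $\log K$ and $s$ are all $m^{o(1)}$.

By shifting and adding zero weights we may take $I=[1,L_s]$. The \emph{blocks of level $t$} are the intervals $((u-1)L_t,uL_t]$ contained in $I$. A block $J$ of level $t+1$ consists of $m$ blocks $J_1,\dots,J_m$ of level $t$.

\emph{Step 1: Removing bad blocks.} By induction on the level, we declare blocks good or bad and define modified sums $\tilde S_J(f)$. Both will depend only on $(X_i)_{i\in J}$, and each block will be bad with probability at most $\pi$. At level $0$ all blocks are good and $\tilde S_J=S_J$. At higher levels,
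\[
\tilde S_J(f)=\ind_{\{J\text{ good}\}}\sum_{u=1}^m\tilde S_{J_u}(f).
\]
Suppose that the construction is complete up to level $t$. For $J$ of level $t$, the difference $S_J-\tilde S_J$ is the sum over the indices that lie in a bad block contained in $J$. Hence
\begin{equation}\label{disc}
E\max_f|S_J(f)-\tilde S_J(f)|\le sML_t\pi.
\end{equation}
Put $y_t=m^2(\sqrt{L_t}+ML_t\pi)$. By \eqref{var}, \eqref{disc} and Markov's inequality, $P[|\tilde S_J(f)|>y_t]\le\frac1{2m}$ for every $f$.

Now let $t<s$ and let $J$ have level $t+1$. A \emph{progression} is the set of integers of one parity in a subinterval of $[1,m]$. Let $k_0=\lceil2a(K)\rceil$. For a progression $U$, a power of two $y\ge y_t$ and an integer $j\ge0$, define
\[
B(y,j,U)=\big\{f\in\mathcal F:\ |\tilde S_{J_u}(f)|>y\text{ for at least }2^jk_0\text{ indices }u\in U\big\}.
\]
This set is empty unless $y\le ML_t$ and $2^j\le m$. For fixed $f$, the indicators of the events $|\tilde S_{J_u}(f)|>y$, $u\in U$, belong to blocks at distance at least $L_t$. Replacing them one at a time by independent copies changes their joint law by at most $2m\alpha(L_t)$ in total variation. Therefore
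\[
P[f\in B(y,j,U)]\le2^{-k_0}+2m\alpha(L_t)\le Cme^{-a(L_t)}.
\]
For $B\subset\mathcal F$ let $e(B)=|B|^{-1/2}\ind_B\in\R^{\mathcal F}$, with $e(\emptyset)=0$. If $B$ is random, the Cauchy--Schwarz inequality gives
\[
|Ee(B)|^2\le\sum_fP[f\in B]\,E\big[|B|^{-1}\ind_{\{f\in B\}}\big]\le\max_fP[f\in B].
\]
Let $U,U'$ be progressions of the same parity with $\max U<\min U'$, and let $B=B(y,j,U)$, $B'=B(y,j,U')$. Lemma \ref{cov} yields $E\langle e(B),e(B')\rangle\le Cme^{-a(L_t)}$. We call $J$ good if, for all such $y,j,U,U'$,
\begin{equation}\label{good}
|B\cap B'|\le\frac{\lambda_t}m\sqrt{|B||B'|},\qquad\text{where }\lambda_t=H^{-c}e^{-a(m^t)}.
\end{equation}
There are at most $Cm^4\log^2K$ nontrivial conditions, and $a(L_t)\ge a(m^t)+\rho\log L_0$. By Markov's inequality and \eqref{par},
\[
P[J\text{ bad}]\le Cm^6\log^2K\cdot L_0^{-\rho}H^c\le m^7H^{-c}\pi\le\pi.
\]
This completes the construction.

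\emph{Step 2: A recursion.} Fix a realization of the sequence. Let $n_t(y)$ be the maximum, over the blocks $J$ of level $t$, of the number of $f$ with $|\tilde S_J(f)|>y$.

Let $J$ be a good block of level $t+1$. Every $f\in B(y,j+1,U)$ belongs to $B(y,j,U_1)\cap B(y,j,U_2)$ for one of the at most $m$ ways to cut $U$ into a left part $U_1$ and a right part $U_2$. By \eqref{good} and induction on $j$,
\[
\max_U|B(y,j,U)|\le\lambda_t^j\max_U|B(y,0,U)|\le\lambda_t^j\,m\,n_t(y).
\]
Let $\bar d=\lceil\log_2(2m)\rceil$. If $|\tilde S_J(f)|>y$, there is a $d\in\{0,\dots,\bar d\}$ such that $|\tilde S_{J_u}(f)|>2^{-d}y$ for at least $2^d/(4\bar d)$ indices $u$. Indeed, otherwise no $|\tilde S_{J_u}(f)|$ exceeds $y$, and their sum is at most $m2^{-\bar d}y+\sum_{d=1}^{\bar d}\frac{2^d}{4\bar d}2^{1-d}y\le y$. At least half of these indices have the same parity. With $z=\lceil\log_2(8\bar dk_0)\rceil$, we conclude that for every power of two $y\ge4my_t$
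\begin{equation}\label{rec}
n_{t+1}(y)\le2m\sum_{d=0}^{\bar d}\lambda_t^{(d-z)_+}\,n_t(2^{-d}y).
\end{equation}
Note that $(d-z)_+\le\log_2m$, and that $z\le\epsilon\log_2m$ for large $K$.

\emph{Step 3: Iteration.} Let $Y$ be the smallest power of two with
\[
Y\ge8m^3(Gm)^{\frac12+\epsilon}\sqrt{L_s}.
\]
We show that $n_s(Y)=0$. Repeated use of \eqref{rec} gives a sum over paths $(d_{s-1},d_{s-2},\dots)$. Write $j_t=(d_t-z)_+$, and stop a path as soon as the sum of its $j_t$ reaches $\log_2(Gm)$.

Consider a path that arrives at level $t$ without being stopped, and put $Q=L_s/L_t\le K^2$. Since $d_u\le j_u+z$, its current threshold $y$ satisfies
\[
y\ge\frac{Y}{Q^\epsilon\min\{Gm,Q\}}.
\]
Bounding the minimum by $(Gm)^{1/2+\epsilon}Q^{1/2-\epsilon}$, by $Q$ and by $Gm$, and using \eqref{par}, we get in turn
\[
y\ge8m^3\sqrt{L_t},\qquad y\ge8m^3L_tH^{-\frac12}K^{-2\epsilon}\ge8m^3ML_t\pi,\qquad y\ge8H^{\frac12}K^{-2\epsilon}\ge ML_0.
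\]
If $t\ge1$, the first two bounds give $y\ge4my_t\ge4my_{t-1}$, so \eqref{rec} can be applied again. If $t=0$, the third gives $n_0(y)=0$. Thus only stopped paths contribute.

For a stopped path, $0\le j_t\le\log_2m$ and $\sum_tj_t\ge\log_2(Gm)$. As $a$ is nondecreasing,
\[
\sum_tj_t\,a(m^t)\ge\int_0^{\log_2(Gm)}a\big(m^{\lfloor u/\log_2m\rfloor}\big)\,du\ge\int_{\log_2m}^{\log_2(Gm)}a(2^u/m)\,du=A(G).
\]
Hence $\prod_t\lambda_t^{j_t}\le H^{-c\log_2G}e^{-A(G)}$. We bound the last factor $n_t$ of each stopped path by $|\mathcal F|$ and obtain
\[
n_s(Y)\le s\big(2m(\bar d+1)\big)^sK^DH^{-c\log_2G}\le K^{6+D-c\eta\log_2G}<1
\]
for large $K$. So $\max_f|\tilde S_I(f)|\le Y$. By \eqref{disc} and \eqref{par},
\[
E\max_f|S_I(f)|\le Y+sML_s\pi\le CK^{\frac12}G^{\frac12+6\epsilon}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{step}]
Inequality \eqref{T1} follows from $E|g^\circ(X_i,X_j)|\le\int|g|\,d\mu_{j-i}+3\int|g|\,d\mu_\infty$. For a step kernel we discard the cells of $F$-measure zero and write $T(g)=\langle\xi,\zeta\rangle$ in $\R^N$, where
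\[
\xi_c=S_I\big(\ind_{V_c}-F(V_c)\big),\qquad\zeta_c=S_J\Big(f_c-\int f_c\,dF\Big).
\]
By \eqref{var}, $E|\xi_c\zeta_c|\le CKF(V_c)^{1/q}\|f_c\|_{L^q(F)}\le CK\|g\|_q$. This gives the first bound in \eqref{T2}.

For the second bound let $\|g\|_q\le1$. Replacing $g$ by $g\ind_{\{|g|\le K\}}$ costs at most $CK^{3-q}\le CK$ by \eqref{T1}. We may therefore assume $|\xi|\le2K$ and $|\zeta|\le2K^2\sqrt N$. Lemma \ref{cov}, applied to $\xi\otimes\xi$ and $\zeta\otimes\zeta$, gives
\[
ET(g)^2\le E\Big(\sum_{i,j}w_iw_jg^\circ(X_i,X_j')\Big)^2+CK^6N\alpha(K),
\]
where $(X_j')$ is an independent copy of the sequence. The expectation on the right equals $E|S_I(\varphi)|^2$ for the centered $L^2$-valued function $\varphi(x)=\sum_jw_jg^\circ(x,X'_j)$. By \eqref{var}, $|\varphi(x)|^2\le CK\|g^\circ(x,\cdot)\|^2_{L^q(F)}$. A second application of \eqref{var} gives $E|S_I(\varphi)|^2\le CK^2$.

For \eqref{T3} let $\|g\|_r=1$ and $M=(K/G)^{1/(2r-2)}$. Put $\sigma(x)=\|g(x,\cdot)\|_{L^r(F)}+p^{-1/r}$ on the union of the cells and $\sigma(x)=0$ elsewhere. Then $\|\sigma\|_{L^r(F)}\le C$ and $\int\sigma\,dF\le Cp^{1-1/r}$. The step kernel $g'=g\ind_{\{|g|\le M\sigma(x)\}}$ satisfies
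\[
\|g-g'\|_1\le(Mp^{-1/r})^{1-r}=(G/K)^{\frac12}p^{1-\frac1r},
\]
so \eqref{T1} takes care of $g-g'$. Lemma \ref{max} applies to the at most $N$ functions $(g'(x,\cdot)-\int g'(x,\cdot)\,dF)/(2\sigma(x))$. Let $Z$ be the maximum of $|S_J(f)|$ over these functions. Then
\[
|T(g')|\le2ZW,\qquad W=\sum_{i\in I}\Big(\sigma(X_i)+\int\sigma\,dF\Big).
\]
We have $Z\le KM$ and $\|W\|_r\le CK$. By Lemma \ref{cov},
\[
E[ZW]\le EZ\cdot EW+C\alpha(K)^{1-\frac1r}K^2M\le CK^{\frac32}G^{\frac12+\epsilon}p^{1-\frac1r}+CKM,
\]
because $\rho(1-\frac1r)>1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{approx}]
Disintegrate $\mu_k$ with respect to the second coordinate $y$. Let $m_c^k(y)$ be the conditional probability of $V_c$, and let $\mu_c^k(\cdot|y)$ be the conditional law of $x$ given $y$ and $x\in V_c$. Put
\[
\Delta_c^{kl}(y)=\iint|h(x,y)-h(x',y)|\,\mu_c^k(dx|y)\,\mu_c^l(dx'|y).
\]
We couple $\mu_k$ and $\mu_l$ as follows. Draw $Y$ from $F$. Given $Y=y$, select the cell $V_c$ with probability $\min\{m_c^k(y),m_c^l(y)\}$ and draw $X,X'$ independently from $\mu^k_c(\cdot|y)$ and $\mu_c^l(\cdot|y)$. If no cell is selected, draw them from the normalized remainders of the two conditional laws. Definition \ref{plip} gives
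\begin{equation}\label{coup}
\int\sum_c\min\{m_c^k,m_c^l\}\,\Delta_c^{kl}\,dF\le L\epsilon.
\end{equation}
Write $\nu_K=\sum_k\omega_k\mu_k$, and let $g$ be the conditional expectation of $h_V$ under $\nu_K$, given $y$ and the indicators $\ind_{V_c}(x)$. Then $\|g\|_q\le\|h\|_q\le C$ and
\[
\|h_V-g\|_1\le\sum_{k,l}\int\sum_c\frac{\omega_km_c^k\,\omega_lm_c^l}{\sum_u\omega_um_c^u}\,\Delta_c^{kl}\,dF\le(3K+2)^2L\epsilon,
\]
since the fraction is at most $\min\{m_c^k,m_c^l\}$.

For the other bound let $h^M=\max\{-M,\min\{h,M\}\}$, for which \eqref{coup} remains true. For $x\in V_c$ let $\tilde g(x,y)$ be the $F$-average of $h^M(\cdot,y)$ over $V_c$, and let $\tilde g=0$ for $x\notin V$. By \eqref{coup} with $l=\infty$, for $K\le k\le\infty$,
\[
\int|h_V^M-\tilde g|\,d\mu_k\le L\epsilon+2M\sum_c\int\big(m_c^k-F(V_c)\big)_+\,dF\le L\epsilon+2MN\alpha(K).
\]
Conditional expectation is a contraction that fixes $\tilde g$, so
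\[
\|h_V-g\|_1\le2\|h_V-\tilde g\|_1\le C\big(\epsilon+MN\alpha(K)+M^{1-q}\big).
\]
It remains to minimize over $M>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{deg}]
The pairs with $j=i+1$ contribute $O(n)$. To any other pair assign the largest power of two $K$ for which the dyadic intervals of length $K$ containing $i$ and $j$ are distinct and not adjacent. The pairs assigned to $K$ form at most $Cn/K$ rectangles $I\times J$ of the kind considered in Section \ref{s32}, and $K\le n$. It therefore suffices to show that $E|T(h)|$ is $O(K^{3/2}\log^{-3}K)$ in case (i) and $o(K^{3/2})$ in case (ii). By \eqref{T1} and H\"older's inequality, for every Borel set $V$,
\begin{equation}\label{tail}
E|T(h_V)|\le CK^2F(V)^{1-\frac1q}.
\end{equation}

\emph{The case $b>0$.} Let $V=\{\log|x|\le a(K)/2\}$, and let $g$ be the step kernel of Lemma \ref{approx} for cells of diameter at most $K^{-4}$, with $N\le CK^4e^{a(K)/2}$. Then $\|h_V-g\|_1\le CK^{-2}$, and $N\alpha(K)$ decays faster than any power of $K$. By \eqref{T1} and \eqref{T2},
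\begin{equation}\label{bulk}
E|T(h_V)|\le CK.
\end{equation}
For some $c>0$ and all large $K$ we have $a(K)/2\ge A(cK)$. Now \eqref{tail} for the complement of $V$ proves the claim in both cases, as $\kappa(1-\frac1q)=\frac12$.

\emph{The case $b=0$.} Here condition (i) holds. Choose $\eta,\epsilon>0$ with $(1-2\eta)\tau>\kappa$ and $\tau(1-\frac1q)\ge\frac12+2\epsilon$. Define $G_0$ by $A(G_0)=a(K)/100$, and put $G_u=2^uG_0$. Let $u^\ast\ge0$ be the first index with $G_{u^\ast}\ge K^{1-2\eta}$, so that $u^\ast=O(\log K)$. We split the real line into
\[
V^0=\{\log|x|\le A(G_0)\},\qquad V^u=\{A(G_{u-1})<\log|x|\le A(G_u)\}\quad(1\le u\le u^\ast),
\]
and the rest. Below, $c$ denotes positive constants. By \eqref{tail}, the rest contributes $O(K^{3/2-c})$.

Let $g_u$ be the step kernel of Lemma \ref{approx} for $V^u$, with at most $CK^4e^{A(G_u)}$ cells of diameter at most $K^{-4}$. Then $E|T(h_{V^u}-g_u)|\le C$. For $u\ge1$ we apply \eqref{T3} with $r=q$, $G=G_u$ and $p=CG_u^{-\tau}$:
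\[
\sum_{u=1}^{u^\ast}E|T(g_u)|\le C\sum_{u=1}^{u^\ast}\big(K^{\frac32}G_u^{-\epsilon}+K^{1+\frac1{2q-2}}\big)\le CK^{\frac32}\big(G_0^{-\epsilon}+K^{-c}\big).
\]
This is $O(K^{3/2}\log^{-3}K)$, because $\log K\le100A(G_0)$ and $A$ is slowly varying.

It remains to treat $g_0$. If $a(K)>20\log K$, the second bound in \eqref{T2} gives $E|T(g_0)|\le CK$. Otherwise $V^0\subset[-K^{1/5},K^{1/5}]$, and $\log G_0=O(\sqrt{\log K})$ because $a(x)\ge\log x$. Lemma \ref{approx} then provides a second step kernel $\bar g$ for $V^0$, with $O(K^{3/10})$ cells of diameter at most $K^{-1/10}$, such that $\|g_0-\bar g\|_1\le CK^{-1/10}$. The first bound in \eqref{T2} gives $E|T(\bar g)|\le CK^{13/10}$. Fix an admissible $r<q$. Interpolation between $L^1$ and $L^q$ shows that $\|g_0-\bar g\|_r\le K^{-c}$ for large $K$. Finally, \eqref{T3} with $G=G_0=K^{o(1)}$ and $p=1$ yields $E|T(g_0-\bar g)|\le CK^{3/2-c/2}$.
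\end{proof}

\begin{proof}[Proof of Lemma \ref{poi}]
We may assume $\lambda\le1$. For square integrable functionals $\xi,\zeta$ of $\Pi$, the Fock space representation \cite[Theorem 18.6]{lp} states that
\[
\cov[\xi,\zeta]=\sum_{n\ge1}\frac1{n!}\int E[D^n_{x_1,\dots,x_n}\xi]\,E[D^n_{x_1,\dots,x_n}\zeta]\,d\Lambda^n,
\]
where $D_x$ is the change caused by adding the point $x$ and $D^n$ is the iterated operator. If $\xi$ is a functional of $\Pi_-$, then $E[D^n\xi]$ depends only on $t_-(x_1),\dots,t_-(x_n)$ and vanishes when one of these is $\partial$. The same holds for a functional $\zeta$ of $\Pi_+$ and $t_+$. The $n$-th tensor power of the bilinear form in the lemma has norm at most $\lambda^n\le\lambda$. The claim follows from the Cauchy--Schwarz inequality and the same formula for the two variances.
\end{proof}

\subsection{CLT for U-Statistics}

\begin{proof}[Proof of Theorem \ref{main}]
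We have $E|h_1(X_1)|^{2+\delta}<\infty$ and $\sum_n\alpha(n)^{\delta/(2+\delta)}<\infty$. By \cite[Theorem 1.7]{ibra}, $\frac2{\sqrt n}\sum_{i=1}^nh_1(X_i)$ converges in distribution to $N(0,4\sigma_\infty^2)$. (If $\sigma_\infty^2=0$, its variance tends to zero.) Lemma \ref{deg} with $w_i=1$ gives $\sqrt n\,E|U_n(h_2)|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(i)]
Take the rate function $a(x)=1+\rho\log x+cx/2$ with any $\rho>1+\frac2\delta$, and let $V$ be as in \eqref{bulk}. Write
\[
h=\ind_V(x)h+\ind_{V^c}(x)\ind_V(y)h+\ind_{V^c}(x)\ind_{V^c}(y)h.
\]
The first term contributes $O(K)$ to $E|T(h)|$ by \eqref{bulk}. The reversed sequence has the same mixing coefficients, and for it Lemma \ref{approx} approximates $\ind_V(y)h$ by a step kernel in the variable $y$. Multiplication by $\ind_{V^c}(x)$ preserves this form and does not increase the norms, so the second term also contributes $O(K)$. By \eqref{T1}, the third contributes at most
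\[
CK^2\big(F(V^c)^2+\alpha(K)\big)^{1-\frac1q}=o(K^{\frac32}).
\]
Now conclude as for Lemma \ref{deg} and Theorem \ref{main}.
\end{proof}

\subsection{Counterexamples}

In both constructions we find $c_0>0$ and $n_j\to\infty$ with
\begin{equation}\label{fail}
P\big[\sqrt{n_j}\,U_{n_j}(h_2)\ge c_0\big]\to1.
\end{equation}
Since the linear part satisfies the CLT, this excludes \eqref{clt}.

\begin{proof}[Proof of Theorem \ref{sharp}]
For $b>0$, case (i) is contained in case (ii), so in case (i) we assume $b=0$. Fix $\gamma>4^b$, with $\gamma<\kappa/\tau$ in case (i), and put $v(\ell)=e^{-\gamma A(\ell)}$. For a sequence of large even integers $K_j$ let
\[
p_j=K_j^{-\kappa},\qquad R_j=\frac{K_je^{2a(2K_j)}}{v(K_j)},\qquad E_j=[R_j,2R_j].
\]
We let $K_j$ grow so fast that $p_{j+1}\le p_j/2$, $\sum_jp_j\le\frac12$ and $K_{j+1}>2K_j$, and that the sets $[0,1],E_1,E_2,\dots$ have mutual distance at least $2$.

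\emph{The process.} We use independent Poisson processes of particles. A particle of stage $j$ carries a label that is uniformly distributed on $E_j$. For each $j$ there are two kinds:
\begin{itemize}
\item For $s\in\mathbb Z$ and $\ell\ge1$, hidden particles that are alive at the times $s+1,\dots,s+\ell$. Their mean number is $R_jv(\ell)$.
\item For $s\in\mathbb Z$, particles that are announced at time $s$ and alive at the times $s+K_j+1,\dots,s+2K_j$. Their mean number is $p_j$.
\end{itemize}
Let $B_i$ be the set of labels alive at time $i$. It is locally finite, as $E|B_i\cap E_j|\le CR_j$. Fix a Borel injection $\Phi$ from the space of locally finite subsets of $\R$ into $[0,1]$. Let $X_i$ be the smallest label announced at time $i$ if there is one, and let $X_i=\Phi(B_i)$ otherwise. This sequence is stationary.

\emph{The mixing rate.} Fix $k\ge1$. For each particle, let $t_-$ record its label and its pattern up to time $0$, that is, the times $i\le0$ at which it is announced and those at which it is alive. Put $t_-=\partial$ if there are no such times. Define $t_+$ in the same way for the times $i\ge k$. Then $(X_i)_{i\le0}$ is a function of $\Pi_-$, and $(X_i)_{i\ge k}$ is a function of $\Pi_+$.

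Let $\Lambda_j(\chi,\chi')$ be the mean number of particles of stage $j$ with past pattern $\chi$ and future pattern $\chi'$, and let $\Lambda_j^-(\chi)$ and $\Lambda_j^+(\chi')$ be the mean numbers with only one pattern prescribed. Applying the Cauchy--Schwarz inequality for each fixed label, we see that Lemma \ref{poi} holds with
\begin{equation}\label{hs}
\lambda^2=\sup_j\sum_{\chi,\chi'\ne\partial}\frac{\Lambda_j(\chi,\chi')^2}{\Lambda_j^-(\chi)\Lambda_j^+(\chi')}.
\end{equation}

Announced particles contribute to this sum only if $k\le2K_j$, and then through at most $2K_j$ terms. Their future pattern is an interval of at most $K_j$ times without an announcement. Hidden particles produce the same pattern, so $\Lambda_j^+(\chi')\ge R_jv(K_j)$. These terms therefore add up to at most
\[
\frac{2K_jp_j}{R_jv(K_j)}\le2e^{-2a(2K_j)}\le2e^{-2a(k)}.
\]

A contributing hidden particle is alive at $x\ge1$ times up to $0$ and at $x'\ge1$ times from $k$ on, and its lifetime is $\ell=x+x'+k-1$. With $\bar v(x)=\sum_{u\ge x}v(u)$, these terms add up to at most $\sum_{x,x'}v(\ell)^2/(\bar v(x)\bar v(x'))$. The function $A$ increases by at most $1/\log2$ on $[x,x+x/a(2x)]$, so
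\[
\bar v(x)\ge\frac{x\,v(x)}{Ca(2x)}.
\]
For $\ell\ge4$ we have $A(\ell)-A(x)\ge a(\ell/4)\min\{2,\log_2(\ell/x)\}$, and likewise for $x'$. As $xx'\le\ell^2/4$, it follows that
\[
2A(\ell)-A(x)-A(x')\ge2a(\ell/4).
\]
Since $\gamma>4^b$, there is an $\epsilon>0$ with $\gamma a(\ell/4)\ge(1+2\epsilon)a(\ell)$ for large $\ell$. Thus
\[
\frac{v(\ell)^2}{\bar v(x)\bar v(x')}\le C\,\frac{a(2\ell)^2e^{-2(1+2\epsilon)a(\ell)}}{xx'}\le C\,\frac{e^{-2a(k)}\ell^{-2\epsilon}}{xx'}\le C\,\frac{e^{-2a(k)}}{(xx')^{1+\epsilon}}.
\]
This is summable over $x,x'$. By \eqref{hs}, $\alpha(k)\le Ce^{-a(k)}$.

\emph{The tail.} We have $\log(2R_j)=\gamma A(K_j)+O(a(K_j))$, and $P[\log|X_1|>A(n)]$ is at most the sum of those $p_j$ for which $\log(2R_j)>A(n)$.

In case (i), $\log(2R_j)\le\frac\kappa\tau A(K_j)\le A(K_j^{\kappa/\tau})$. So only terms with $p_j<n^{-\tau}$ occur, and the sum is at most $2n^{-\tau}$.

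In case (ii), $\log(2R_j)\le A(C_1K_j)$ for a constant $C_1$ that depends only on $a$ and $\gamma$. Choose a rapidly growing sequence $k_j$ with $\inf_jk_j^\kappa\psi(k_j)>0$, and take $K_j=2\lfloor k_j/(2C_1)\rfloor$. Only terms with $k_j>n$ occur. If $j$ is the first such index, the sum is at most $2p_j\le C\psi(k_j)\le C\psi(n)$.

\emph{The kernel.} Put $g(x,y)=g(y,x)=p_j^{-1/q}$ if $y=\Phi(B)$ and $x\in B\cap E_j$, and put $g=0$ otherwise. This is a Borel function. Labels have continuous distributions and are almost surely distinct. Hence, for $0\le k\le\infty$ and $\mu_k$-almost all $(x,y)$,
\begin{equation}\label{ker}
g(x,y)=\sum_jp_j^{-1/q}\,\ind_{\{K_j<k\le2K_j\}}\,\ind_{E_j}(x)\,\ind_{[0,1]}(y).
\end{equation}
For each $k$ at most one $j$ contributes, so $\int g^q\,d\mu_k\le1$. Moreover, $g$ vanishes $\mu_\infty$-almost everywhere.

To check Definition \ref{plip}, let $(X,Y)$ and $(X',Y)$ have the laws $\mu_k$ and $\mu_l$. For $\epsilon\ge1$ the expectation is at most $2\le2\epsilon$. Let $\epsilon<1$ and $|X-X'|\le\epsilon$. By \eqref{ker}, $g(X,Y)\ne g(X',Y)$ requires that $Y=\Phi(B)$ for some $B$, that $X$ and $X'$ lie in the same $E_j$, and that exactly one of $k,l$ lies in $(K_j,2K_j]$. There are at most two such $j$.

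Fix one of them, with $k\in(K_j,2K_j]$, say. Then $X\in B$ and $X'\notin B$, so $X'$ is within $\epsilon$ of a different label that belongs to $B$. This last event depends only on $(X',Y)$. If $l<\infty$, its probability is at most the mean number of pairs of distinct particles of stage $j$, one announced at time $0$ and one alive at time $l$, whose labels differ by at most $\epsilon$. This mean is at most $p_j\cdot CR_j\cdot2\epsilon/R_j$. The same bound holds for $l=\infty$ by independence. So the expectation in Definition \ref{plip} is at most $C\max_jp_j^{1-1/q}\epsilon\le C\epsilon$.

Let $f$ be a Lipschitz function with values in $[0,1]$ that equals $0$ on $[0,1]$ and $1$ on $[2,\infty)$, and put $h(x,y)=g(x,y)+f(x)+f(y)$. Then $h$ is $\mathcal P$-Lipschitz-continuous and satisfies \eqref{mom}, also for $k=0$. Almost surely, $h_1(X_i)=f(X_i)-Ef(X_i)$ and $h_2(X_i,X_{i'})=g(X_i,X_{i'})$. The $f(X_i)$ are independent nondegenerate Bernoulli variables, so $\sigma_\infty^2>0$.

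\emph{Failure of the CLT.} Let $n_j=2K_j$. By \eqref{ker},
\[
\sum_{1\le i<i'\le n_j}g(X_i,X_{i'})\ge p_j^{-1/q}\cdot\#\{1\le i\le\tfrac12K_j:X_i\in E_j\}\cdot\#\{\tfrac32K_j<i'\le2K_j:X_{i'}\in[0,1]\}.
\]
The two counts are binomial, with success probabilities at least $p_j/2$ and $1/2$, and $p_jK_j\to\infty$ because $\kappa<1$. With probability tending to one, the right-hand side is thus at least $p_j^{1-1/q}K_j^2/20=K_j^{3/2}/20$. This proves \eqref{fail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}(ii)]
By taking a fixed power of the Margulis expanders (see \cite[Section 8]{hlw}), we find an integer $d\ge2$ with the following property. For every square $N$ there is a $d$-regular multigraph on $N$ vertices whose transition matrix has all nontrivial eigenvalues in $[-e^{-c},e^{-c}]$. For the stationary random walk $(Z_i)$ on such a graph, the maximal correlation of $(Z_i)_{i\le0}$ and $(Z_i)_{i\ge k}$ is at most $e^{-ck}$. Its $k$-step transition probabilities are at most $N^{-1}+e^{-ck}$, so
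\begin{equation}\label{ball}
P[\operatorname{dist}(Z_0,Z_k)\le r]\le d^{r+1}(N^{-1}+e^{-ck}).
\end{equation}

Let $K_j$ be large, rapidly growing integers, and put $N_j=d^{4K_j}$ and $p_j=K_j^{-\kappa/2}$. Identify the vertices of the $j$-th graph with the multiples of $K_j$ in $(K_jN_j,2K_jN_j]$, and run independent stationary walks $Z^{(j)}$ on these graphs. Independently for each $i$, set $X_i=Z_i^{(j)}$ with probability $p_j$, and $X_i=0$ with the remaining probability. The Cs\'aki--Fischer theorem gives $\alpha(k)\le e^{-ck}$. Since $\log(2K_jN_j)\le C_1K_j$, the $K_j$ can be chosen as in the preceding proof so that $P[\log|X_1|>n]=O(\psi(n))$.

Let $\epsilon=\min\{\frac12,c/(4\log d)\}$. On the possible values of $(X_0,X_k)$, define $h=\sum_jh^{(j)}$, where $h^{(j)}(x,y)=p_j^{-2/q}$ if $x$ and $y$ are vertices of the $j$-th graph with $\epsilon K_j\le\operatorname{dist}(x,y)\le K_j$, and $h^{(j)}(x,y)=0$ otherwise. We have $p_j^{-2/q}\le K_j$, and each vertex of the $j$-th graph is at Euclidean distance at least $K_j$ from every other possible value of $X_0$. So $h$ is Lipschitz-continuous on its domain. Extend it to a Lipschitz function on $\R^2$ and symmetrize.

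The integral $\int(h^{(j)})^q\,d\mu_k$ is at most $1$, and it vanishes for $k<\epsilon K_j$. By \eqref{ball} it is at most $d^{-K_j}$ for $CK_j\le k\le\infty$. As the $K_j$ grow rapidly, \eqref{mom} follows.

Let $n_j=K_j$. By \eqref{ball} and a union bound, with probability tending to one we have $\epsilon K_j\le\operatorname{dist}(Z^{(j)}_i,Z^{(j)}_{i'})\le K_j$ for all $1\le i\le K_j/4$ and $3K_j/4\le i'\le K_j$. Also with probability tending to one, the $j$-th walk is observed at least $p_jK_j/5$ times in each of these two ranges. Then
\[
\sum_{1\le i<i'\le n_j}\ \sum_{l\ge j}h^{(l)}(X_i,X_{i'})\ge\frac1{25}\,p_j^{2-2/q}K_j^2=\frac1{25}K_j^{3/2}.
\]
Replacing each $h^{(l)}$ in this sum by its degenerate part changes the sum by $o(1)$, because $\sup_x\int h^{(l)}(x,\cdot)\,dF\le K_ld^{K_l+1}/N_l$. The degenerate part of $\sum_{l<j}h^{(l)}$ is a finite linear combination of terms $f(x)f(y)$ with bounded centered $f$. By \eqref{var}, its sum over the pairs has $L^1$-norm at most $C_jn_j$, where $C_j$ depends only on the stages $l<j$. Taking $K_j\ge j^2C_j^2$ makes this negligible, and \eqref{fail} follows.
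\end{proof}

\subsection{Block Bootstrap}

\begin{proof}[Proof of Theorem \ref{boot}]
Let $W_i$ be the number of times the index $i$ occurs in the bootstrap sample. These numbers are independent of the data, and each is binomial with mean at most $1$. Hence $Ee^{W_i}\le C$ and $E\max_iW_i^2\le C\log^2n$. We have
\[
\sum_{1\le i<j\le n'}h_2(X_i^\star,X_j^\star)=\sum_{1\le i<j\le n}W_iW_jh_2(X_i,X_j)+\sum_{i=1}^n\binom{W_i}2h_2(X_i,X_i).
\]
Condition on $(W_i)$ and apply Lemma \ref{deg} with $w_i=W_i/\max_jW_j$. As $n'/n\to1$, we obtain
\[
E\,E^\star\big|\sqrt{n'}\,U_n^\star(h_2)\big|\le C\log^2n\,\big(\log^{-3}n+n^{-1/2}\big)\to0.
\]
So both the degenerate part and its bootstrap expectation are negligible.

By \cite[Theorem 3.2]{lah}, the circular block bootstrap for the mean of a stationary sequence is consistent in probability if the sequence has $2+\delta$ moments, $\sum_n\alpha(n)^{\delta/(2+\delta)}<\infty$, the limit variance is positive, $l\to\infty$ and $l=o(n)$. We apply this to $(h_1(X_i))$. The Hoeffding decomposition, Theorem \ref{main} and the continuity of the normal distribution function complete the proof.
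\end{proof}

\end{document}
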